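\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Cohomology of solvable Lie superalgebras:\\ universality and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
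\maketitle

\begin{abstract}
\noindent
Every homogeneous system of linear differential equations with polynomial coefficients is realized by a finite-dimensional solvable Lie superalgebra $L$: apart from explicit finite-dimensional contributions, $H^*(L)$ consists of the kernel and the cokernel of the system acting on polynomials. In particular, the Betti numbers of $L$ can record the running times of an arbitrary computer program. It follows that finite-dimensionality and finite generation of $H^*(L)$ are undecidable; more precisely, they are $\Sigma^0_2$-complete. Even if $H^*(L)$ is known to be finite-dimensional, neither its dimension nor a bound for its top degree can be computed. For one fixed $L$, it is undecidable which simple modules have non-zero cohomology. The existence of a non-constant Casimir element and the vanishing of the odd part of $H^2(L,U(L))$ are undecidable as well.
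\end{abstract}

\section{Introduction}

The cohomology of a finite-dimensional Lie algebra is the cohomology of a finite-dimensional complex. It may be laborious to determine, but in principle every question about it can be answered by linear algebra. For a Lie superalgebra $L$ with a non-zero odd part there are cochains in all degrees. Each single group $H^n(L)$ can still be calculated, but some theory is needed to say anything about all of them at once.

For the classical Lie superalgebras such a theory exists. Their cohomology with trivial coefficients was found by Fuks and Leites \cite{FL,Fu}, and Gruson proved a finiteness theorem for non-trivial coefficients \cite{Gr}. Boe, Kujawa and Nakano identified the cohomology relative to a reductive even part with a finitely generated ring of invariants \cite{BKN}. In the neighbouring theory of finitely generated minimal models, Halperin showed that if the cohomology is finite-dimensional, its top degree can be read off from the degrees of the generators \cite{Ha}. For an arbitrary $L$, Nagata's counterexample to Hilbert's fourteenth problem \cite{Na} implies that $H^*(L)$ need not be finitely generated. Nevertheless, one might hope for a general finiteness criterion, or at least for a degree bound in the finite case.

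Our starting point is the paper by Scheunert and Zhang \cite{SZ}. These authors set up the theory for general Lie superalgebras and show that a Casimir operator without constant term which is invertible on a module forces its cohomology to vanish. For simple $L$, they ask whether this criterion singles out exactly the simple modules with non-zero cohomology. Motivated by quantum supergroups, they also ask when $H^2(L,U(L))$ is zero. They proved this vanishing for $sl(m|1)$ \cite{SZ,SZ2}, and Su and Zhang treated the special linear algebras and $osp(2|2n)$ \cite{SuZ}. For arbitrary Lie algebras the second question was taken up in Ref.~\cite{BMP}.

In the present work we show that for general Lie superalgebras no effective criteria of these types can exist for finiteness, for simple modules with cohomology, or for the odd part of $H^2(L,U(L))$. The reason is a realization theorem (Thm.~\ref{real}): the polynomial solutions of any homogeneous system of linear differential equations can be recovered, degree by degree, from the cohomology of a solvable Lie superalgebra. As a special case, we attach to every register machine a solvable Lie superalgebra $L$ over $\QQ$ and an integer $k$ such that
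\[
\sum_n \dim H^n(L)\,t^n=(1+t)^{k+3}\Big(1+(1+t)\,t^{k+2}\sum_N t^{\,2N+\tau(N)}\Big).
\]
Here $N$ runs through the inputs on which the machine halts, and $\tau(N)$ is the running time.

Two lines of earlier work are close to ours. Anick used Diophantine equations to obtain undecidable problems about Hilbert series of finitely presented graded algebras and about the rational homotopy of finite complexes \cite{An}. The Lie algebras occurring there are infinite-dimensional. Secondly, it is known that Hilbert's tenth problem can be expressed by linear differential equations in the Euler operators, so that the existence of power series solutions and of polynomial solutions is undecidable \cite{DL,AP}. The idea of using differential equations to carry a computation comes from these papers. Our contribution is the passage from such equations to finite-dimensional Lie superalgebras, with control over all degrees. Moreover, we simulate machines directly, so that each halting computation gives exactly one solution. This is needed for the statements about finite-dimensional cohomology.

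The article is organized as follows. Sec.~II recalls three standard reductions. In Sec.~III we attach a finite-dimensional module to a system of differential equations, and in Sec.~IV we prove the realization theorem. Sec.~V contains the simulation of machines and the resulting undecidability theorems. Coefficients in the enveloping algebra are considered in Sec.~VI, and Sec.~VII is a short discussion.

Finally, we fix some conventions. The base field $\KK$ has characteristic zero, and $0\in\NN$. All Lie superalgebras are finite-dimensional, and $H^n(L)$ stands for $H^n(L,\KK)$. Symmetric and exterior algebras are understood in the super sense, and $\Pi$ denotes the change of parity. In algorithmic statements, a Lie superalgebra is given by rational structure constants with respect to a homogeneous basis.

\section{Cohomology of Lie superalgebras: Some basic reductions}

We use the cochain complex described in Ref.~\cite{SZ}. The facts collected in this section are standard (see also Refs.~\cite{Fu,Mu}).

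Let $\Gamma$ be a free Abelian group of finite rank, endowed with a homomorphism to $\ZZ_2$. In a $\Gamma$-graded space, the parity of a homogeneous element is understood to be the image of its degree. A subscript $\gamma\in\Gamma$ denotes the component of degree $\gamma$.

Let $Q$ be a $\Gamma$-graded Lie superalgebra, and let $W$ and $X$ be graded $Q$-modules. We write $\Ext^n(W,X)$ for the extension groups in the category of graded $Q$-modules and homomorphisms of degree zero. Because of the Koszul resolution, these are the cohomology groups of the complex formed by the linear maps $\bigwedge^nQ\otimes W\to X$ of degree zero. In particular,
\begin{equation}\label{ext}
\Ext^n(W,X)=H^n(Q,X\otimes W^*)_0\qquad\text{if }\dim W<\infty .
\end{equation}
A shift of the gradation of a coefficient module merely shifts the gradation of its cohomology \cite{SZ}.

Next, let $T$ be an even Abelian Lie algebra which acts on a Lie superalgebra $Q$ by diagonalizable derivations. Let $X$ be a $(T\ltimes Q)$-module on which $T$ is diagonalizable. The action of $T$ on the cochains is homotopic to zero, hence only the cochains of weight zero contribute to the cohomology. This gives
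\begin{equation}\label{torus}
H^*(T\ltimes Q,X)\simeq \textstyle\bigwedge T^*\otimes H^*(Q,X)^T .
\end{equation}
We shall use the algebra $T(\Gamma)=\Hom(\Gamma,\KK)$, whose element $h$ acts in degree $\gamma$ as the scalar $h(\gamma)$. Its invariants are the elements of degree zero.

Finally, let $B$ be a finite-dimensional module over a Lie superalgebra $G$, and form the semidirect product of $G$ with the Abelian ideal $\Pi B^*$. If $X$ is a $G$-module, with the ideal acting trivially, the cochain complex splits according to the number of arguments taken from the ideal. Up to parity, the skew-symmetric $j$-linear forms on $\Pi B^*$ are the elements of $S^j(B)$. Thus
\begin{equation}\label{semi}
H^n(G\ltimes\Pi B^*,X)\simeq\bigoplus_{i+j=n}H^i(G,S^j(B)\otimes X).
\end{equation}

\section{The module attached to a system of differential equations}

Let $P=\KK[u_1,\ldots,u_k]$, with $k\ge1$. Let $P_m$ be the space of homogeneous polynomials of degree $m$ (equal to zero if $m<0$), and set $\pa_i=\pa/\pa u_i$. We use the multi-index notation.

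\begin{definition}
A \emph{homogeneous system} is a finite matrix $D=(D_{rs})$ of differential operators, together with numbers $a_s,b_r\in\NN$, such that $D_{rs}$ is a linear combination of operators $u^\mu\pa^\lambda$ with $|\mu|-|\lambda|=a_s-b_r$. For every $m\in\ZZ$ it defines a linear map
\begin{equation}\label{Dm}
\bigoplus_sP_{m-a_s}\longrightarrow\bigoplus_rP_{m-b_r},
\end{equation}
whose kernel and cokernel will be denoted by $K_m(D)$ and $C_m(D)$. We set $K(D)=\bigoplus_mK_m(D)$.
\end{definition}

Fix such a system. Choose $d\ge1$ such that all exponents $\lambda_i$ occurring in $D$ are at most $d$, and put $l=kd$.

Let $A$ be the superspace with even basis vectors $u_1,\ldots,u_k,w$ and odd basis vectors $z_{ij}$, where $1\le i\le k$ and $1\le j\le d$. Let $Q$ be the Lie superalgebra with even basis vectors $f_i,x$ and odd basis vectors $e_{ij},g_{ij}$, whose only non-zero brackets, up to skew-symmetry, are
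\begin{equation}
[e_{ij},f_i]=g_{ij}.
\end{equation}
It acts on $A$, and by derivations on $R=S(A)$, as follows:
\begin{equation}\label{action}
f_i\mapsto u_i\pa_w,\qquad e_{ij}\mapsto z_{ij}\pa_i,\qquad g_{ij}\mapsto z_{ij}\pa_w,\qquad x\mapsto0 .
\end{equation}

Let $\Gamma$ be freely generated by two even elements $\beta,\xi$ and by $l$ odd elements $\omega_{ij}$. We grade $A$ and $Q$ according to the table
\begin{equation}\label{degrees}
\begin{array}{c|ccc|cccc}
 & u_i & w & z_{ij} & f_i & e_{ij} & g_{ij} & x\\ \hline
\text{degree} & 0 & -\beta & \omega_{ij} & \beta & \omega_{ij} & \beta+\omega_{ij} & \xi
\end{array}
\end{equation}
and order $\Gamma$ coordinatewise. Set $\omega=\sum\omega_{ij}$. The construction rests on two observations: all degrees of $Q$ are $>0$, whereas all degrees of $R$ are $\le\omega$. The second one holds because the $z_{ij}$ are odd.

For $\gamma\le\omega$, consider the free $U(Q)$-module with one generator of degree $\gamma$. Its components of degree $\not\le\omega$ form a submodule $J$. We denote the quotient by $F(\gamma)$. It is finite-dimensional, by the Poincar\'e--Birkhoff--Witt theorem.

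\begin{lemma}\label{trunc}
Let $X$ be a graded $Q$-module all of whose degrees are $\le\omega$. Then evaluation at the generator identifies $\Ext^0(F(\gamma),X)$ with $X_\gamma$, and $\Ext^n(F(\gamma),X)=0$ for $n\ge1$.
\end{lemma}

\begin{proof}
No degree of $\bigwedge^nQ\otimes J$ is $\le\omega$, hence $\Ext^n(J,X)=0$ for all $n$. By the long exact sequence, $F(\gamma)$ has the same extension groups with $X$ as the free module.
\end{proof}

We now translate the entries of $D$ into elements of $U(Q)$. Write $w^{(a)}=w^a/a!$, and let $z$ be the product of all the $z_{ij}$ in lexicographic order. Define
\begin{equation}
\gamma_s=-(a_s+l)\beta,\qquad \delta_r=\omega-b_r\beta .
\end{equation}
Then we have
\begin{equation}\label{spaces}
R_{\gamma_s}=P\,w^{(a_s+l)},\qquad R_{\delta_r}=P\,w^{(b_r)}z,\qquad R_{\delta_r-\xi}=0 .
\end{equation}
Let $u^\mu\pa^\lambda$ be a monomial occurring in $D_{rs}$. Consider the element
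\begin{equation}\label{lift}
f^\mu\prod_{i=1}^k\big(e_{i1}\cdots e_{i\lambda_i}\,g_{i,\lambda_i+1}\cdots g_{id}\big)
\end{equation}
of $U(Q)$. It contains $|\mu|+l-|\lambda|=a_s+l-b_r$ factors of the types $f$ and $g$. Therefore its degree is $\delta_r-\gamma_s$, and it acts on $R$ as $z\,u^\mu\pa^\lambda\pa_w^{\,a_s+l-b_r}$. Replacing each monomial of $D_{rs}$ by the element \eqref{lift}, we obtain an element $\rho_{rs}\in U(Q)$ of degree $\delta_r-\gamma_s$ such that
\begin{equation}\label{rho}
\rho_{rs}\cdot\big(c\,w^{(a_s+l)}\big)=(D_{rs}c)\,w^{(b_r)}z\qquad\text{for all }c\in P .
\end{equation}

Let $y_s$ and $y'_r$ be the generators of $F(\gamma_s)$ and $F(\delta_r-\xi)$. By Lemma~\ref{trunc} there is a homomorphism
\begin{equation}\label{phi}
\varphi:\ \bigoplus_rF(\delta_r)\longrightarrow\bigoplus_sF(\gamma_s)\oplus\bigoplus_rF(\delta_r-\xi)
\end{equation}
which sends the generator of $F(\delta_r)$ to $\sum_s\rho_{rs}y_s+xy'_r$. It is injective. In fact, $x$ is not a zero divisor in $U(Q)$, and both sides are truncated by the same condition on the degrees, so that already the component of $\varphi$ in the last sum is injective. (This is the sole purpose of the element $x$.) We define
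\begin{equation}
W=\operatorname{coker}\varphi,\qquad V=W^* .
\end{equation}

\begin{proposition}\label{key}
For every $m\in\ZZ$ we have
\[
H^n(Q,S^{m+l}(A)\otimes V)_0\simeq
\begin{cases}K_m(D)&\text{if }n=0,\\ C_m(D)&\text{if }n=1,\\ 0&\text{if }n\ge2.\end{cases}
\]
\end{proposition}

\begin{proof}
Put $X=S^{m+l}(A)$ and consider the long exact sequence of the groups $\Ext^n(\,\cdot\,,X)$ belonging to the injection $\varphi$. By Lemma~\ref{trunc} and Eq.~\eqref{spaces}, it shows that $\Ext^n(W,X)=0$ for $n\ge2$, and its remaining part is
\[
0\to\Ext^0(W,X)\to\bigoplus_sP_{m-a_s}w^{(a_s+l)}\to\bigoplus_rP_{m-b_r}w^{(b_r)}z\to\Ext^1(W,X)\to0 .
\]
According to Eq.~\eqref{rho}, the map in the middle is the map \eqref{Dm}. Now use Eq.~\eqref{ext}.
\end{proof}

\begin{remark}\label{second}
Suppose that $D$ is also homogeneous for a second $\ZZ$-gradation, in which $u_i$ has weight $\epsilon_i$ and $D_{rs}$ has weight $a'_s-b'_r$. Give $f_i$, $e_{ij}$, $y_s$, $y'_r$ the weights $\epsilon_i$, $-\epsilon_i$, $-a'_s$, $-b'_r$, and give $w,z_{ij},g_{ij},x$ the weight zero. Then the image of $\varphi$ is graded, hence so is $V$. The proof shows that the part of weight $N$ of the cohomology in Prop.~\ref{key} consists of the kernel and the cokernel of \eqref{Dm}, restricted to the components of weight $N-a'_s$ in the source and $N-b'_r$ in the target.
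\end{remark}

We also need the corresponding cohomology without the factor $V$.

\begin{lemma}\label{base}
The space $H^n(Q,S^j(A))_0$ is zero if $j\ne n$, and it has dimension $\binom{l-k}{n}$ if $j=n$.
\end{lemma}

\begin{proof}
Write the $R$-valued cochains as polynomials in the basis of $A$ and the dual basis of $Q$. None of these generators has a positive $\beta$- or $\xi$-coordinate. Consequently, a monomial of degree zero does not contain $w$, $f_i^*$, $g_{ij}^*$ or $x^*$. Moreover, it contains $e_{ij}^*$ as often as $z_{ij}$, i.e., at most once. Thus the cochains of degree zero form the tensor product of $P$ with the exterior algebra on the $l$ even $1$-cochains $\eta_{ij}=z_{ij}e_{ij}^*$.

The $e_{ij}^*$ are cocycles and the $z_{ij}$ are invariant. Hence, up to a sign, the coboundary operator is $\sum_i\eta_i\pa_i$, with $\eta_i=\sum_j\eta_{ij}$. Our complex is therefore the polynomial de Rham complex of $\KK^k$, tensored with an exterior algebra on $l-k$ of the $\eta_{ij}$. The Poincar\'e lemma completes the proof.
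\end{proof}

\section{Cohomology with trivial coefficients}

We adjoin an odd generator $\nu$ to $\Gamma$ and set $\Gamma'=\Gamma\oplus\ZZ\nu$. Let $V'$ be the module $V$ with all degrees increased by $\nu$. Let $\KK p$ be the trivial $Q$-module spanned by an element $p$ of degree $-\nu$; thus $p$ is odd. We define
\begin{equation}
B=A\oplus V'\oplus\KK p,\qquad L(D)=\big(T(\Gamma')\ltimes Q\big)\ltimes\Pi B^* .
\end{equation}
Obviously, $L(D)$ is solvable. If $D$ has rational coefficients, all steps of the construction are finite calculations over $\QQ$, so that the structure constants of $L(D)$ can be computed from $D$.

\begin{theorem}\label{real}
For every homogeneous system $D$, the Poincar\'e series $\sum_n\dim H^n(L(D))\,t^n$ is equal to
\begin{equation}\label{series}
(1+t)^{l+3}\Big((1+t^2)^{l-k}+t^{l+2}\sum_{m\ge0}\big(\dim K_m(D)+t\dim C_m(D)\big)\,t^m\Big).
\end{equation}
The algebra $H^*(L(D))$ is finitely generated if and only if it is finite-dimensional.
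\end{theorem}

\begin{proof}
By Eqs.~\eqref{semi} and \eqref{torus},
\[
H^*(L(D))\simeq\textstyle\bigwedge T(\Gamma')^*\otimes H^*(Q,S(B))_0 ,
\]
where $H^i(Q,S^j(B))_0$ is placed in degree $i+j$. The group $\Gamma'$ has rank $l+3$, which accounts for the first factor in \eqref{series}. Since $p^2=0$, the part of $S(B)$ with $\nu$-coordinate zero is
\[
R\,\oplus\,(R\otimes V')\,p .
\]
By Lemma~\ref{base}, the first summand contributes $(1+t^2)^{l-k}$. In the second one, $(S^{m+l}(A)\otimes V')p$ lies in $S^{m+l+2}(B)$, and Prop.~\ref{key} yields the remaining terms.

The exponent of $p$ defines a gradation $H^*(L(D))=H'\oplus H''$ of the cohomology algebra. Here $H'$ is a finite-dimensional subalgebra and $H''$ is an ideal of square zero. If the algebra is finitely generated, then $H''$ is a finitely generated $H'$-module and hence finite-dimensional. The converse is trivial.
\end{proof}

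For example, the kernel and the cokernel of $D=u_1\pa_1-(u_2\pa_2)^2$ both have the monomials $u_1^{n^2}u_2^n$ as a basis. Thus the cohomology of $L(D)$ is infinite-dimensional, but it is concentrated within a bounded distance of the degrees $n^2+n$.

\begin{remark}
In the opposite direction, the cochains of any Lie superalgebra $L$ are the polynomial functions on $L_{\bar1}$ with values in $\bigwedge L_{\bar0}^*$, and the coboundary operator is a homogeneous system. Its entries are very special. Thm.~\ref{real} shows that, nevertheless, all homogeneous systems are represented.
\end{remark}

\section{Machines and undecidability}

A \emph{register machine} $M$ has finitely many registers, each holding a natural number, and a finite list of instructions of three types:
\begin{itemize}
\item add $1$ to a given register and go to a given instruction;
\item if a given register is non-zero, subtract $1$ from it and go to one given instruction, otherwise go to another;
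\item halt.
\end{itemize}
On input $N$ it starts at its first instruction, with $N$ in the first register and $0$ in the others. Let $E(M)$ be the set of inputs on which it halts. For $N\in E(M)$, let $\tau(N)$ be the number of instructions of the first two types which have been executed. Every recursively enumerable set is of the form $E(M)$, and $M$ can be computed from an index of the set \cite{Mi}.

To obtain homogeneous systems, we need machines which conserve the sum of their counters.

\begin{definition}
A \emph{conservative machine} consists of counters $1,\ldots,k$ and a finite set of states. To every state $q$ belongs an instruction
\[
(i(q)\to j(q);\ q^+,\ q^-),
\]
where $i(q)\ne j(q)$ are counters and each of $q^\pm$ is a state or the symbol ``stop''. If counter $i(q)$ is non-zero, one unit is moved from it to counter $j(q)$ and the machine passes to $q^+$. Otherwise it passes to $q^-$.
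\end{definition}

A configuration is a pair $(q,n)$ of a state and a vector $n\in\NN^k$, and its \emph{size} is $|n|$. The instructions define a partial map on the finite set of configurations of size $m$; it is undefined where the machine stops. The periodic orbits of this map will be called the \emph{cycles} of size $m$.

\begin{lemma}\label{cycles}
For every conservative machine one can write down a homogeneous system $D$ over $\QQ$, of order one, such that both $\dim K_m(D)$ and $\dim C_m(D)$ are equal to the number of cycles of size $m$.
\end{lemma}

\begin{proof}
For every state $q$ we introduce two unknowns $v_q\in P_m$ and $v'_q\in P_{m-1}$. The system $D$ assigns to them the expressions
\begin{gather}
\pa_{i(q)}v_q\ \in P_{m-1},\label{eq1}\\
v_q+u_{i(q)}v'_q-\sum_{\tilde q^-=q}v_{\tilde q}-\sum_{\tilde q^+=q}u_{j(\tilde q)}v'_{\tilde q}\ \in P_m ,\label{eq2}
\end{gather}
one pair for each $q$. Source and target have the same dimension, hence so have $K_m(D)$ and $C_m(D)$.

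Every $c_q\in P_m$ can be written uniquely as $v_q+u_{i(q)}v'_q$ with $\pa_{i(q)}v_q=0$. Thus the families for which \eqref{eq1} vanishes correspond bijectively to the families $c=(c_q)$ in $P_m$. Identify the monomial $u^n$ in position $q$ with the configuration $(q,n)$. Let $\Theta$ be the linear map which sends each configuration to its successor, or to zero if there is none. Then \eqref{eq2} is the $q$-component of $c-\Theta c$.

A vector fixed by $\Theta$ lies in the image of all powers of $\Theta$, hence it is a combination of configurations lying on cycles. These are permuted by $\Theta$. Consequently, the sums over the individual cycles form a basis of the space of fixed vectors.
\end{proof}

Cycles may pass through arbitrary configurations, not only through those which occur in a regular computation. As in the study of periodic configurations in Ref.~\cite{BCN}, we exclude unwanted cycles by limiting the time of a computation and then restarting it.

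\begin{lemma}\label{simul}
From a register machine $M$ one can construct a conservative machine with the following properties.

{\rm a)} Every instruction either moves a unit between counters $1$ and $2$, or involves neither of them. Thus $n_1+n_2$ is conserved.

{\rm b)} If $N\in E(M)$, there is exactly one cycle with $n_1+n_2=N$, and its size is $2N+\tau(N)$. If $N\notin E(M)$, there is none.
\end{lemma}

\begin{proof}
Besides counters $1$ and $2$ we use the registers of $M$ and two further counters, called fuel and waste. The states are divided into three phases.

\emph{Loading.} There are two states $q_0,q_1$, with the instructions
\[
q_0:\ (1\to2;\ q_1,\ \text{start of }M),\qquad
q_1:\ (\text{fuel}\to\text{first register};\ q_0,\ \text{stop}).
\]

\emph{Simulation.} Each instruction of $M$ becomes a state. An instruction which increases register $r$ and goes to $q'$ is replaced by $(\text{fuel}\to r;\ q',\ \text{stop})$. An instruction which tests register $r$ and goes to $q'$ or $q''$ is replaced by $(\text{fuel}\to\text{waste};\ \hat q,\ \text{stop})$, where $\hat q$ is a new state with the instruction $(r\to\text{waste};\ q',\ q'')$. A halting instruction is replaced by
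\[
(\text{fuel}\to\text{waste};\ \text{stop},\ \text{first cleaning state}).
\]

\emph{Cleaning.} A chain of states with instructions $(i\to j;\ \text{same state},\ \text{next state})$ empties all the registers and the waste into the fuel, and then counter $2$ into counter $1$. The last of these states passes to $q_0$.

Property a) is obvious. The machine cannot stay in one phase forever: in the first two phases fuel is used up at least at every second step and is never replenished, and every cleaning state exhausts its counter. Hence a cycle runs through all three phases. The cleaning phase can only be entered at its first state, so the cycle contains a configuration in state $q_0$ in which all counters are zero except counter $1$ and the fuel.

Let these two counters contain $N$ and $b$ units. From this configuration the machine spends $N$ units of fuel on loading the input, and then one unit on each step of $M$. It stops if the fuel does not suffice, or if some fuel is left when $M$ halts. Thus it reaches the cleaning phase if and only if $N\in E(M)$ and $b=N+\tau(N)$. In that case it returns to the same configuration. This proves b).
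\end{proof}

Let $D_M$ be the system which Lemma~\ref{cycles} attaches to this conservative machine. Since it has order one, we may take $d=1$ and $l=k$. Thm.~\ref{real} now gives the formula announced in the introduction.

\begin{theorem}\label{machine}
From every register machine $M$ one can compute an integer $k$ and a solvable Lie superalgebra $L_M=L(D_M)$ over $\QQ$ such that
\begin{equation}\label{mseries}
\sum_n \dim H^n(L_M)\,t^n=(1+t)^{k+3}\Big(1+(1+t)\,t^{k+2}\sum_{N\in E(M)} t^{\,2N+\tau(N)}\Big).
\end{equation}
\end{theorem}

Recall that a property is of class $\Sigma^0_2$ if it has the form $\exists a\,\forall b\,\Phi$ with a decidable $\Phi$. It is $\Sigma^0_2$-complete if, in addition, every property of this class can be effectively reduced to it. Such a property cannot be decided even with an oracle for the halting problem. The finiteness of $E(M)$ is a $\Sigma^0_2$-complete property of $M$ (see Chap.~IV of Ref.~\cite{So}).

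\begin{theorem}\label{undec}
{\rm a)} The following two properties of a Lie superalgebra $L$ are $\Sigma^0_2$-complete: $H^*(L)$ is finite-dimensional; $H^*(L)$ is a finitely generated algebra.

{\rm b)} There is no algorithm which, for every $L$ with finite-dimensional cohomology, computes $\dim H^*(L)$. Neither is there one which, for every such $L$, computes a number $n_0$ with $H^n(L)=0$ for all $n>n_0$.

All of this remains true if $L$ is required to be solvable.
\end{theorem}

\begin{proof}
a) For given $L$ and $n$, linear algebra decides whether $H^n(L)$ is zero, and also whether it is spanned by products of classes of lower degrees. Our two properties state that the respective condition holds for all sufficiently large $n$. Hence they are of class $\Sigma^0_2$. By Thms.~\ref{real} and \ref{machine}, each of them holds for $L_M$ if and only if $E(M)$ is finite.

b) Given a program, one can construct a register machine $M$ such that $E(M)=\{0\}$ if the program halts and $E(M)=\emptyset$ otherwise. By Eq.~\eqref{mseries}, the dimension of $H^*(L_M)$ is $3\cdot2^{k+3}$ in the first case and $2^{k+3}$ in the second. An algorithm for the dimension would therefore solve the halting problem. An algorithm for $n_0$ would yield one for the dimension.
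\end{proof}

Next we fix the algebra and let the coefficients vary.

\begin{theorem}\label{simple}
Let $E\subset\NN$ be recursively enumerable. There exist a solvable Lie superalgebra $L$ over $\QQ$ and two characters $\chi_0,\chi_1$ of $L$, defined over $\QQ$, with the following property. If $\KK_N$ is the one-dimensional module with character $\chi_0+N\chi_1$, where $N\in\NN$, then $H^*(L,\KK_N)$ is finite-dimensional, and it is non-zero if and only if $N\in E$.
\end{theorem}

\begin{proof}
Write $E=E(M)$ and use the system $D_M$. Give $u_1,u_2$ the weight $1$ and the other $u_i$ the weight $0$. By Lemma~\ref{simul}.a, the variables $u_{i(q)}$ and $u_{j(q)}$ have the same weight, say $\epsilon(q)$. Hence $D_M$ is homogeneous in the sense of Remark~\ref{second}. In its part of weight $N$, the unknown $v_q$ and the expression \eqref{eq2} have weight $N$, while $v'_q$ and the expression \eqref{eq1} have weight $N-\epsilon(q)$. The proof of Lemma~\ref{cycles} applies to this part. Summing over $m$, we see that its kernel and its cokernel are one-dimensional if $N\in E$, and zero otherwise.

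Record the new weight by an additional even generator $\zeta$ of the grading group, and set
\[
T=T(\Gamma'\oplus\ZZ\zeta),\qquad L=(T\ltimes Q)\ltimes\Pi(A\oplus V')^* .
\]
Let $\chi_0$ and $\chi_1$ be the characters of the quotient $T$ of $L$ which are given by $-\nu$ and $-\zeta$. By Eqs.~\eqref{semi} and \eqref{torus},
\[
H^*(L,\KK_N)\simeq\textstyle\bigwedge T^*\otimes H^*(Q,R\otimes V')_{\nu+N\zeta}.
\]
According to Prop.~\ref{key} and Remark~\ref{second}, the second factor has dimension $2$ if $N\in E$, and it is zero otherwise.
\end{proof}

If $E$ is not recursive, we obtain a single Lie superalgebra for which no algorithm decides whether a given simple module has non-zero cohomology.

\section{Coefficients in the enveloping algebra}

We return to an arbitrary homogeneous system $D$. The enveloping algebra $U(L)$ is endowed with the adjoint action. Symmetrization is an isomorphism of $L$-modules from $S(L)$ onto $U(L)$ \cite{Mu}, so we may calculate in $S(L)$.

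Adjoin an even generator $\kappa$ to $\Gamma'$ and set
\begin{equation}
T=T(\Gamma'\oplus\ZZ\kappa),\qquad G=T\ltimes Q .
\end{equation}
We need a finite-dimensional faithful graded $G$-module $Y$, all of whose degrees have $\kappa$-coordinate $1$. Let $U_+$ be the augmentation ideal of $U(Q)$. The algebra $Q$ injects into $U(Q)/U_+^3$, as one sees by assigning the length $1$ to $f_i,e_{ij},x$ and the length $2$ to $g_{ij}$. Hence we may take for $Y$ the direct sum of $U(Q)/U_+^3$, shifted by $\kappa$, and of one-dimensional trivial $Q$-modules of the degrees $\kappa+\alpha$, where $\alpha$ runs through the basis of $\Gamma'$. Define
\begin{equation}
\mathcal L=G\ltimes(A\oplus V'\oplus Y),\qquad \mathcal N=Q\ltimes(A\oplus V'\oplus Y),
\end{equation}
where $A\oplus V'\oplus Y$ is an Abelian ideal.

\begin{lemma}\label{inv}
The $\mathcal N$-invariant elements of $S(\mathcal L)$ of degree $0$ are the constants. Those of degree $\nu$ form the space $I=H^0(Q,R\otimes V')_\nu$, which is isomorphic to $K(D)$.
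\end{lemma}

\begin{proof}
Let $F$ be an invariant of degree $0$ or $\nu$. Since its $\kappa$-coordinate is zero, it does not involve $Y$. Let $(x_a)$ be a homogeneous basis of $G$. The invariance under an element $y\in Y$ means that
\[
\sum_a[y,x_a]\otimes\frac{\pa F}{\pa x_a}=0\qquad\text{in }\ Y\otimes S(G\oplus A\oplus V').
\]
The maps $y\mapsto[y,x_a]$ are linearly independent, since $Y$ is faithful. Hence all the derivatives $\pa F/\pa x_a$ vanish, i.e., $F\in S(A\oplus V')$. For such elements, invariance under $\mathcal N$ is the same as invariance under $Q$. The $\nu$-coordinate shows that $F$ lies in $R$ or in $R\otimes V'$, respectively, and the claims follow from Lemma~\ref{base} and Prop.~\ref{key}.
\end{proof}

For $c\in\QQ$, let $\mathcal L_c=\mathcal L\ltimes\KK p$ be the solvable Lie superalgebra obtained by adjoining an odd element $p$ such that
\begin{equation}
[p,p]=0,\qquad[\mathcal N,p]=0,\qquad[h,p]=c\,h(\nu)\,p\quad\text{for }h\in T .
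\end{equation}

\begin{theorem}\label{env}
{\rm a)} The super center of $U(\mathcal L_{-1})$ is isomorphic to $\KK\oplus K(D)$.

{\rm b)} The odd part of $H^2(\mathcal L_{1/2},U(\mathcal L_{1/2}))$ is isomorphic to $K(D)$.
\end{theorem}

\begin{proof}
a) Write an element of $S(\mathcal L_{-1})$ as $F+pF'$, with $F,F'\in S(\mathcal L)$. It is $\mathcal L$-invariant if and only if $F$ and $F'$ are $\mathcal N$-invariant and have the degrees $0$ and $\nu$. By Lemma~\ref{inv}, this means that $F\in\KK$ and $F'\in I$. Such elements do not involve $T$, hence they are invariant under $p$ as well.

b) It suffices to consider the cochains of $T$-weight zero. The $n$-cochains with values in $S(\mathcal L_{1/2})$ are spanned by the products $p^i(p^*)^j\psi$, where $i\le1$, $j\le n$, and $\psi$ is a homogeneous element of $C^{n-j}(\mathcal L,S(\mathcal L))$. The weight of such a product is zero if and only if $\psi$ has degree $\frac12(j-i)\nu$. In particular, $j-i$ must be even.

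For $n\le2$ there are two possibilities. If $i=j$, then $\psi$ has degree zero and the product is even. Otherwise we have $n=j=2$ and $i=0$; then $\psi\in S(\mathcal L)_\nu$ and the product is odd. Thus there are no non-zero odd $1$-cochains of weight zero. The odd $2$-cochains of weight zero are the maps $g_F$, with $F\in S(\mathcal L)_\nu$, defined by
\[
g_F(p,p)=F,\qquad g_F(y,\,\cdot\,)=0\quad\text{for }y\in\mathcal L .
\]

The coboundary of $g_F$ vanishes if two of its arguments lie in $\mathcal L$. Since $g_F$ has weight zero, it also vanishes on $(h,p,p)$ for $h\in T$. On $(y,p,p)$, with $y\in\mathcal N$ homogeneous, its value is $\pm\,y\cdot F$, and on $(p,p,p)$ its value is $\pm3\,p\cdot F$. By Lemma~\ref{inv}, and because $p\cdot I=0$, the cochain $g_F$ is a cocycle if and only if $F\in I$.
\end{proof}

For $D=D_M$, the dimension of $K(D)$ is the number of elements of $E(M)$. Since it is undecidable whether $E(M)$ is empty, we arrive at the following result.

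\begin{corollary}
There is no algorithm which decides whether a solvable Lie superalgebra $L$ has a non-constant Casimir element, and none which decides whether the odd part of $H^2(L,U(L))$ vanishes.
\end{corollary}

\begin{remark}
The cocycle $g_F$ corresponds to replacing the relation $[p,p]=0$ in the enveloping algebra by $[p,p]=\theta F$, where $\theta$ is an odd parameter. Deformations with odd parameters are envisaged in Remark~2.4 of Ref.~\cite{SZ}.
\end{remark}

\section{Discussion}

For a Lie algebra, the total cohomology is a finite and computable object. We have seen that for solvable Lie superalgebras it contains the polynomial solutions of arbitrary homogeneous linear differential equations, and that deciding its finiteness is as hard as the logical form of the question permits. Consequently, the finiteness theorems known for the classical Lie superalgebras have no effective counterpart which is necessary and sufficient for all $L$. The same holds for a description of the simple modules with non-zero cohomology, whether by Casimir operators or by any other computable condition.

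Our results have definite limits. They say nothing about simple Lie superalgebras, for which the questions of Ref.~\cite{SZ} were originally posed. Furthermore, we have not shown that the vanishing of the whole group $H^2(L,U(L))$ is undecidable. For the algebras of Sec.~VI its even part is never zero, since it contains $\bigwedge^2T^*$. Finally, the diagonalizable subalgebra was essential for selecting one homogeneous component of the cohomology. It would be interesting to know whether finite generation of $H^*(L)$ is decidable for nilpotent $L$, and whether one can decide if $H^*(L,X)$ is finite-dimensional for all finite-dimensional modules $X$ at once.

\end{document}
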